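\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{mydef}{Definition}

\begin{document}

\title[Classification of helicoidal rotating drops]{A Short Proof of the
Classification of Helicoidal Rotating Drops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10, 53C42}

\begin{abstract}
We give a short, self-contained proof of Palmer and Perdomo's classification of
the helicoidal surfaces in ${\bf R}^3$ with $2H=\Lambda_0-aR^2/2$, where $H$ is
the mean curvature and $R$ is the distance to the axis. We show that these
surfaces correspond to the orbits of the equation
$z'=1-i(\Lambda_0-a|z|^2/2)z$, which does not involve the pitch. We then read
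off all the cases of the classification from the graph of a single quartic
polynomial.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the description, due to Palmer and Perdomo \cite{PP1},
of all rotating liquid drops with helicoidal symmetry. For background on
rotating drops see Chandrasekhar \cite{C} and L\'opez \cite{L}. The proof in
\cite{PP1} treats six cases one at a time. It relies on the theory of Perdomo's
TreadmillSled \cite{P1}, \cite{P2}, and on a count of the roots of a quartic
$q$, obtained in \cite{PP2} from sample polynomials by continuity in two
parameters.

Two observations replace this material. The first is that, in a suitable
parameter, every helicoidal surface satisfies the complex equation
$z'=1-2iHz$, whatever its pitch, and can be recovered from $z$ by a formula
which stays regular on the axis. The second is that $q(x^2)$ is a difference of
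two squares, so that counting the roots of $q$ amounts to cutting one graph with
horizontal lines. We will use only the formula $\Delta X=2H\nu$, the basic theory
of ordinary differential equations, and the density of the orbits of an
irrational rotation.

Several ingredients come from earlier work. Up to sign conventions, the complex
equation is the one Kenmotsu \cite{K} found for surfaces of revolution. The
parameter is the natural parameter of Bour's lemma, used by do Carmo and Dajczer
\cite{DD} for constant $H$. Our recovery formula adapts one of Halldorsson
\cite[Lemma 3.2]{H}; integral formulas for helicoidal surfaces with $H=H(R)$ were
given by Baikoussis and Koufogiorgos \cite{BK}. The system (\ref{ode}) below and
the parametrization (\ref{level}) of its level sets appear in \cite{PP2} for
cylinders over plane curves; the point here is that they serve unchanged for
every pitch. The rotation argument which separates closed from dense curves is
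the usual one, as in \cite{P1}.

A drop turning uniformly about the vertical axis is in equilibrium when it is
critical for the energy
${\mathcal A}-\frac a2\int R^2\,dV+\Lambda_0{\mathcal V}$. Here ${\mathcal A}$
is area, ${\mathcal V}$ is volume and $R^2=x_1^2+x_2^2$. The Euler--Lagrange
equation is
\begin{equation}\label{EL}
2H=\Lambda_0-\frac a2R^2,
\end{equation}
where the sign of $H$ is fixed by $\Delta X=2H\nu$, with $X$ the immersion and
$\nu$ its unit normal. A \emph{helicoidal rotating drop}, or simply a
\emph{drop}, is a connected, oriented, immersed solution of (\ref{EL}) which is
invariant under the motions
$$(x_1+ix_2,\,x_3)\mapsto\bigl(e^{-i\omega t}(x_1+ix_2),\,x_3+t\bigr),
\qquad t\in{\bf R}.$$
As in the theorem of \cite{PP1}, we assume $a\ne0$ and $\omega>0$. (A reflection
in a horizontal plane changes the sign of $\omega$.)

Each orbit of these motions crosses the plane $x_3=0$ once, transversally. An
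invariant surface therefore has the form
$$\phi(\tau,t)=\bigl(e^{-i\omega t}\alpha(\tau),\,t\bigr)\in{\bf C}\times{\bf R}$$
for a regular plane curve $\alpha$, its \emph{profile curve}. We direct $\alpha$
so that $\nu$ is a positive multiple of $\phi_\tau\times\phi_t$. Define real
functions $r,k,u,v$ and a complex function $z$ by
\begin{equation}\label{uv}
r=|\alpha|^2=R^2,\qquad k=\sqrt{1+\omega^2r},\qquad
\bar\alpha\alpha'=u+ikv,\qquad z=u+iv.
\end{equation}
Then $r'=2u$ and $k'=\omega^2u/k$, and the metric is $g_{11}=|\alpha'|^2$,
$g_{12}=-\omega kv$, $g_{22}=k^2$. Its determinant
$k^2(|\alpha'|^2-\omega^2v^2)$ is positive, so we can choose $\tau$, uniquely up
to an additive constant, so that
\begin{equation}\label{nat}
|\alpha'|^2=1+\omega^2v^2.
\end{equation}
This \emph{natural parameter} will be used throughout. Taking moduli in
(\ref{uv}) now gives $r(1+\omega^2v^2)=u^2+k^2v^2$, that is, $r=|z|^2$. Also
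$\nu=k^{-1}(-ie^{-i\omega t}\alpha',-\omega u)$, so that
$$x_1\nu_1+x_2\nu_2=v,\qquad \nu_3=-\omega u/k.$$

\begin{prop}\label{ken}
On every helicoidal surface, $z'=1-2iHz$.
\end{prop}

\begin{proof}
We have $\sqrt{\det g}=k$, $g^{11}=1$ and $g^{12}=\omega v/k$. Since $x_3=t$,
$$\Delta x_3=\frac{\omega v'}{k},\qquad
\Delta r=\frac{(2ku)'}{k}=2u'+2\nu_3^2.$$
On the other hand, $\Delta X=2H\nu$ and $|\nabla x_j|^2=1-\nu_j^2$ give
$$\Delta x_3=-\frac{2H\omega u}{k},\qquad
\Delta r=2(2-\nu_1^2-\nu_2^2)+4Hv=2+2\nu_3^2+4Hv.$$
Hence $v'=-2Hu$ and $u'=1+2Hv$.
\end{proof}

For a drop, then,
\begin{equation}\label{ode}
z'=1-i\Bigl(\Lambda_0-\frac a2|z|^2\Bigr)z.
\end{equation}
Along any solution of (\ref{ode}), $r=|z|^2$ satisfies $r'=2u$, and so
$2v'=-(\Lambda_0-ar/2)r'$. This is the conservation law of \cite{PP1}:
\begin{equation}\label{con}
2v+\Lambda_0r-\frac a4r^2=C.
\end{equation}
Let $L_C$ be the set of points of the $z$-plane satisfying (\ref{con}). It is
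compact, so all solutions of (\ref{ode}) extend to the whole real line.

\section{Phase plane analysis}

We first recover the surface from the function $z$.

\begin{lem}\label{rec}
The profile curves of drops are exactly the curves
\begin{equation}\label{alpha}
\alpha=\bar z\,e^{i\psi},\qquad
\psi'=\frac{\omega^2v}{1+k}-\Lambda_0+\frac a2r,
\end{equation}
where $z=u+iv$ solves (\ref{ode}), $\psi$ is real, $r=|z|^2$ and
$k=\sqrt{1+\omega^2r}$. The function which (\ref{uv}) attaches to this curve is
$z$.
\end{lem}

\begin{proof}
Given a solution $z$ of (\ref{ode}), put $\mu=\omega^2v/(1+k)$ and
$B=1+i\mu\bar z$. Since $\mu r=(k-1)v$,
\begin{equation}\label{B}
zB=u+ikv,\qquad |B|^2=1+2\mu v+\mu^2r=1+\omega^2v^2.
\end{equation}
For any real function $\psi$,
$$(\bar ze^{i\psi})'=\bigl(1+i(\psi'+\Lambda_0-ar/2)\bar z\bigr)e^{i\psi}.$$
The zeros of $z$ are isolated, because $z'=1$ there. So (\ref{alpha}) is
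equivalent to the pair of equations $\alpha=\bar ze^{i\psi}$,
$\alpha'=Be^{i\psi}$.

If $\alpha$ is the profile curve of a drop, then $|\alpha'|=|B|\neq0$ by
(\ref{nat}), so $\alpha'=Be^{i\psi}$ for a smooth real $\psi$. Then
$\bar\alpha\alpha'=zB$ gives $\alpha=\bar ze^{i\psi}$. Conversely, by (\ref{B}),
the pair of equations implies (\ref{uv}) and (\ref{nat}). Comparing Proposition
\ref{ken} with (\ref{ode}), we get (\ref{EL}) wherever $z\ne0$, and hence
everywhere.
\end{proof}

In particular, every drop extends uniquely to all $\tau\in{\bf R}$. We always take
this extension, we regard a periodic profile curve as a map of a circle, and we
identify drops which differ by a rotation about the axis. Since $\psi$ is
determined up to a constant, \emph{for each $\omega$ the drops correspond one to
one to the orbits of (\ref{ode})}.

\begin{rem}
The \emph{TreadmillSled} of $\alpha$ is the curve $(\xi_1,\xi_2)$ given by
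\begin{equation}\label{TS}
\xi_1+i\xi_2=\frac{\bar\alpha\alpha'}{|\alpha'|}
=\frac{u+ikv}{\sqrt{1+\omega^2v^2}}.
\end{equation}
In \cite{PP1}, the point $(a,C,\omega)$ is said to \emph{represent} a drop if
this curve lies in the set $G=C$, where
$$G(\xi_1,\xi_2)=\frac{2\xi_2}{\sqrt{1+\omega^2\xi_1^2}}
+\Lambda_0(\xi_1^2+\xi_2^2)-\frac a4(\xi_1^2+\xi_2^2)^2.$$
By (\ref{TS}), $\xi_1^2+\xi_2^2=r$ and $\xi_2/\sqrt{1+\omega^2\xi_1^2}=v$. Thus
the condition says that the orbit of $z$ lies in $L_C$. When $z$ is periodic and
nonconstant, a \emph{fundamental piece} is the arc of $\alpha$ described in one
least period, that is, in one circuit of the TreadmillSled.
\end{rem}

Set
$$P(r)=4C-4\Lambda_0r+ar^2,\qquad q(r)=64r-P(r)^2.$$
The quartic $q$ is negative for $r<0$ and for large $r$. Equation (\ref{con})
reads $8v=P(r)$, and $u^2=r-v^2$, so
\begin{equation}\label{level}
L_C=\Bigl\{\tfrac18\bigl(\pm\sqrt{q(r)}+iP(r)\bigr)\ :\ q(r)\ge0\Bigr\}.
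\end{equation}

\begin{mydef}
For a component $(r_-,r_+)$ of the set $\{q>0\}$, we define, as in \cite{PP1},
$$\rho(r)=\frac{\bigl(\sqrt{q(r)},\ P(r)\sqrt{1+\omega^2r}\,\bigr)}
{\sqrt{64+\omega^2P(r)^2}}\quad(r_-\le r\le r_+),\qquad
\Delta\tilde\theta=\int_{r_-}^{r_+}
\frac{P(r)\sqrt{1+\omega^2r}}{r\sqrt{q(r)}}\,dr.$$
\end{mydef}

At most one of $r_\pm$ is a multiple root, since otherwise
$q=-a^2(r-r_-)^2(r-r_+)^2\le0$.

\begin{prop}\label{types}
The drops represented by $(a,C,\omega)$ are exactly the following: the round
cylinder $R^2=r_*$ for each real multiple root $r_*$ of $q$, and one drop for each
component $(r_-,r_+)$ of $\{q>0\}$. The TreadmillSled of the latter consists of
the curve $\rho$ and its mirror image in the $\xi_2$-axis, an endpoint being
omitted if it is a multiple root. Moreover:

{\bf a.)} If $r_-$ and $r_+$ are simple, the profile curve is a union of rotated
copies of a fundamental piece of finite length. The drop is properly immersed if
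$\Delta\tilde\theta/\pi$ is rational. Otherwise it is not, and it is dense in the
region $r_-\le R^2\le r_+$.

{\bf b.)} If an endpoint $r_*$ is multiple, both ends of the profile curve have
infinite length and spiral onto the circle $R^2=r_*$, winding infinitely often
about each point inside it. The drop is not properly immersed. Such a drop is
called \emph{exceptional}.
\end{prop}

\begin{proof}
On $L_C$, equation (\ref{ode}) reads $u'=q'(r)/64$, $v'=-(\Lambda_0-ar/2)u$. A
rest point has $u=r'/2=0$, so the rest points are the points of (\ref{level})
with $q=q'=0$. By (\ref{alpha}) they give the round cylinders.

Over $[r_-,r_+]$ the two branches of (\ref{level}) join to form a simple closed
curve. These curves, with their rest points deleted, are the components of the
remainder of $L_C$. They are regular curves, since the gradient of the left side
of (\ref{con}) is $2(-v',u')$. The orbits in a component are therefore open
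subsets of it, and so each component is a single orbit. Substituting
(\ref{level}) in (\ref{TS}) gives the claim about $\rho$. Note also that, by
(\ref{uv}),
\begin{equation}\label{arg}
(\arg\alpha)'=kv/r\qquad\hbox{where }\alpha\ne0.
\end{equation}

In case a.) the orbit is a closed curve, so $z$ has a least period $T$. By
(\ref{alpha}),
\begin{equation}\label{Theta}
\alpha(\tau+T)=e^{i\Theta}\alpha(\tau),\qquad\Theta=\int_0^T\psi'\,d\tau,
\end{equation}
and the smooth arc $\alpha|_{[0,T]}$ has finite length. If $\Theta/\pi$ is
rational, then $\alpha$ is periodic and $\phi$ is an immersion of
$S^1\times{\bf R}$, which is proper because $x_3=t$. Otherwise the powers of
$e^{i\Theta}$ are dense in the unit circle. As $|\alpha|^2$ has range
$[r_-,r_+]$, every horizontal slice of the drop is then dense in the annulus
$r_-\le R^2\le r_+$. The drop has measure zero, so it is not closed, and the
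immersion is not proper.

To compare $\Theta$ with $\Delta\tilde\theta$, let $r(0)=r_-$. On $(0,T)$ the
function $r$ rises to $r_+$ and falls back, with $|r'|=\sqrt q/4$ and $v=P/8$. By
(\ref{arg}), $\arg\alpha$ changes by $\Delta\tilde\theta$ on this interval. If
$r_->0$, we get $e^{i\Delta\tilde\theta}=e^{i\Theta}$. If $r_-=0$, then $C=0$, so
$P(r)/r$ is a polynomial and the integral still converges. The limiting
directions of the vector $\alpha$ at the ends of $(0,T)$ are then those of
$\alpha'(0)$ and $-\alpha'(T)=-e^{i\Theta}\alpha'(0)$, so
$e^{i\Delta\tilde\theta}=-e^{i\Theta}$. Either way,
$\Theta-\Delta\tilde\theta\in\pi{\bf Z}$.

In case b.) the orbit is a closed curve with one rest point deleted, so $z$ tends
to that point as $\tau\to\pm\infty$. There $v^2=r_*$, and $r_*>0$ because $0$ is
not a rest point. Hence $|\alpha|^2\to r_*$, and (\ref{arg}) has a nonzero limit.
So both ends spiral onto the circle, with infinite length by (\ref{nat}). If
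$|p|^2<r_*$, then $1-p/\alpha$ has positive real part for large $|\tau|$, so
$\arg(\alpha-p)$ diverges together with $\arg\alpha$. Finally, the circle lies in
the closure of the drop but not in the drop, so the immersion is not proper.
\end{proof}

It remains to find the roots of $q$. Let
$$F(x)=-2x+\Lambda_0x^2-\frac a4x^4,$$
which is the left side of (\ref{con}) at $z=-ix$. The next lemma comes from
recognizing $q$ as the result of the classical root squaring process applied to
$F-C$.

\begin{lem}\label{square}
The map $x\mapsto x^2$ is a bijection from the real roots of $F-C$ onto the real
roots of $q$, and it preserves multiplicities.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{factor}
q(x^2)=\bigl(8x+P(x^2)\bigr)\bigl(8x-P(x^2)\bigr)
=16\bigl(C-F(x)\bigr)\bigl(F(-x)-C\bigr).
\end{equation}
Since $F(-x)=F(x)+4x$, the two factors have no common zero $x>0$. This settles the
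nonzero roots, as $q$ has no negative ones. Zero is a root of either polynomial
exactly when $C=0$, and it is then a simple root of both.
\end{proof}

By a dilation and, if necessary, a change of orientation, we can arrange that
either $\Lambda_0=0$ and $a=-1$, or $\Lambda_0=1$.

\subsection{Case I: $\Lambda_0=0$ and $a=-1$}

The only critical point of $F=x^4/4-2x$ is a nondegenerate minimum at
$\sqrt[3]2$, with value $C_0=-3/\sqrt[3]4$. So there is no drop for $C<C_0$, the
round cylinder of radius $\sqrt[3]2$ for $C=C_0$, and exactly one drop, as in
Proposition \ref{types} a.), for $C>C_0$.

\subsection{Case II: $\Lambda_0=1$}

Now $F'(0)=-2$, and for $x\neq0$
$$F'(x)=x^3\bigl(h(x)-a\bigr),\qquad h(x)=\frac{2(x-1)}{x^3},\qquad
h'(x)=\frac{6-4x}{x^4}.$$
The function $h$, which is also used in \cite{PP2}, increases from $0$ to
$\infty$ on $(-\infty,0)$, increases from $-\infty$ to $8/27$ on $(0,3/2]$, and
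decreases to $0$ on $[3/2,\infty)$. It vanishes at $1$.

\begin{mydef}
For $a\neq0$, let $R_1(a)$ be the solution of $h=a$ with $R_1<1$. For $0<a<8/27$,
let $R_2(a)\in(1,3/2)$ and $R_3(a)>3/2$ be the other two solutions. Put
$C_i(a)=F(R_i(a))$. In the space of triples $(a,C,\omega)$ with $a\ne0$ and
$\omega>0$, let
\begin{gather*}
\Omega_1=\{a<0,\ C>C_1(a)\},\qquad
\Omega_2=\{0<a<\tfrac8{27},\ C_2(a)<C<C_3(a)\},\\
\Omega_3=\{a>0,\ C<C_1(a)\},\qquad
\Omega=(\Omega_1\cup\Omega_3)\setminus\Omega_2,\qquad
\beta_1=\{C=C_1(a)\},\\
\beta_i=\{0<a<\tfrac8{27},\ C=C_i(a)\}\quad(i=2,3),\qquad
\beta_*=\{a=\tfrac8{27},\ C=-\tfrac98\}.
\end{gather*}
\end{mydef}

These $C_i$ are the functions of \cite{PP1}. Indeed, $r_i=R_i^2$ is a multiple
root of $q$ when $C=C_i$, by Lemma \ref{square}, and solving $q'(r_i)=0$ for $C$
gives the expression $(16-8r_i+6ar_i^2-a^2r_i^3)/(4(ar_i-2))$ which defines them
there.

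\begin{lem}\label{roots}
The real roots of $q$, taken in increasing order, have the following
multiplicities.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$(a,C,\omega)$ in & ${\rm int}\,\Omega$ & $\Omega_2$ & $\beta_1$ & $\beta_2$
& $\beta_3$ & $\beta_*$\\ \hline
multiplicities & $1,1$ & $1,1,1,1$ & $2$ & $2,1,1$ & $1,2,1$ & $3,1$\\ \hline
\end{tabular}
\end{center}
For all other triples, $q$ has no real root.
\end{lem}

\begin{proof}
By Lemma \ref{square}, we must cut the graph of $F$ with the line at height $C$.
The critical points $R_i$ are nondegenerate, since $F''(R_i)=R_i^3h'(R_i)\ne0$.
If $a<0$, the only critical point is the minimum $R_1$. If $a>8/27$, it is the
maximum $R_1$. If $0<a<8/27$, then $R_1<0<R_2<R_3$, and $F$ rises from $-\infty$
to $C_1$, falls to $C_2$, rises to $C_3$ and falls to $-\infty$. Here
$C_1\ge F(-R_3)>F(R_3)=C_3$. At $a=8/27$ the points $R_2$ and $R_3$ merge, and
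$$F(x)+\tfrac98=-\tfrac2{27}\bigl(x-\tfrac32\bigr)^3\bigl(x+\tfrac92\bigr).$$
Then $F$ is strictly monotone on each side of its maximum $R_1=-3$, its only
other critical point is $3/2$, and on $\beta_*$ the roots of $q$ are $9/4$ and
$81/4$. Since ${\rm int}\,\Omega=\Omega\setminus(\beta_2\cup\beta_3\cup\beta_*)$,
this proves everything except the position of the double root on $\beta_2$ and
$\beta_3$.

On $\beta_2$, $F$ decreases on $[0,R_2]$ and $F(-x)>F(x)$ for $x>0$. So $F>C_2$ on
$[-R_2,R_2)$, and the double root comes first. On $\beta_3$, both factors in
(\ref{factor}) are positive for $x\neq R_3$ near $R_3$. So $q$ is positive on
both sides of the double root, and must vanish again on each side.
\end{proof}

We can now prove the classification.

\begin{thm}[Palmer and Perdomo \cite{PP1}]\label{main}
Let $\Lambda_0=1$, $a\ne0$ and $\omega>0$.

{\bf i.)} An interior point of $\Omega$ represents exactly one drop. Its
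fundamental piece has finite length, and its TreadmillSled is given by $\rho$
between the only two roots of $q$.

{\bf ii.)} A point of $\Omega_2$ represents exactly two drops, with fundamental
pieces of finite length. Their TreadmillSleds are given by $\rho$ between the
first and second roots of $q$, and between the third and fourth.

{\bf iii.)} A point of $\beta_1$ represents only the round cylinder of radius
$|R_1(a)|$.

{\bf iv.)} A point of $\beta_2$ represents exactly two drops: the round cylinder
of radius $R_2(a)$, and a drop with noncircular profile curve whose fundamental
piece has finite length.

{\bf v.)} A point of $\beta_3$ represents exactly three drops: the round cylinder
of radius $R_3(a)$ and two exceptional drops. The TreadmillSleds of these two are
given by $\rho$ between the first and second roots of $q$, and between the second
and third; the second root is double. They are not properly immersed, and their
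profile curves have the circle of radius $R_3(a)$ as a limit cycle and wind
infinitely often about each point inside it.

{\bf vi.)} A point $(\frac8{27},-\frac98,\omega)$ represents exactly two drops:
the round cylinder of radius $3/2$ and one exceptional drop.

{\bf vii.)} Up to a rigid motion, there are no other helicoidal rotating drops.
The round cylinders listed above do not depend on $\omega$.

{\bf viii.)} The round cylinders are properly embedded. Any other drop which is
not exceptional is properly immersed if $\Delta\tilde\theta/\pi$ is rational, and
is dense in the region $r_-\le R^2\le r_+$ if $\Delta\tilde\theta/\pi$ is
irrational.
\end{thm}

\begin{proof}
The polynomial $q$ is negative near $\pm\infty$ and changes sign exactly at its
roots of odd multiplicity. So each column of the table in Lemma \ref{roots}
determines the multiple roots of $q$ and the components of $\{q>0\}$, and
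Proposition \ref{types} turns the six columns into i.)--vi.). Every drop
satisfies (\ref{con}) for some $C$, and $L_C$ is empty when $q$ has no real root;
this gives vii.). Part viii.) is Proposition \ref{types} a.).
\end{proof}

\begin{rem}
When $r_-=0$, the drop contains the axis and the inner cylinder in viii.)
degenerates to it. We have also corrected two slips in the arXiv version of
\cite{PP1}. The second drop in iv.) is called a cylinder there, although
$\nu_3\not\equiv0$ on it. The table of roots there lists three roots for
$C<C_2(a)$, where the number is two, as i.) requires.
\end{rem}

\subsection{Properly immersed examples}

Since the orbits do not depend on $\omega$, it is easy to see that both
alternatives in viii.) occur. This is not needed for Theorem \ref{main}.

\begin{prop}
Fix a nonconstant periodic orbit of (\ref{ode}). The values of $\omega$ for which
the corresponding drop is properly immersed form a countable dense subset of
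$(0,\infty)$.
\end{prop}

\begin{proof}
By (\ref{alpha}) and (\ref{Theta}), $\Theta$ is a real analytic function of
$\omega\in{\bf R}$, so it is enough to show that it is not constant. For $n\ge0$,
the coefficient of $\omega^{2n+2}$ in its Taylor series at $0$ is
$\binom{1/2}{n+1}\int_0^Tvr^n\,d\tau$. Suppose these all vanish. As $v=P(r)/8$ is
a polynomial in $r$, we get $\int_0^Tv^2\,d\tau=0$. Then $v\equiv0$ and
$u'\equiv1$, which contradicts periodicity.
\end{proof}

For $\Lambda_0=1$, the equation $F'(R_i)=0$ gives $C_i=R_i(R_i-3)/2$, which
vanishes only for $a=h(3)=4/27$. For every other $a\neq0$ the orbit through $z=0$
is therefore periodic, and we obtain properly immersed drops which contain the
axis.

\begin{thebibliography}{99}

\bibitem{BK} Baikoussis, C. and Koufogiorgos, T., \emph{Helicoidal surfaces with
prescribed mean or Gaussian curvature}, J. Geom. 63 (1998), 25--29.

\bibitem{C} Chandrasekhar, S., \emph{The stability of a rotating liquid drop},
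Proc. Roy. Soc. Ser. A 286 (1965), 1--26.

\bibitem{DD} do Carmo, M. and Dajczer, M., \emph{Helicoidal surfaces with constant
mean curvature}, T\^ohoku Math. J. 34 (1982), 425--435.

\bibitem{H} Halldorsson, H. P., \emph{Helicoidal surfaces rotating/translating
under the mean curvature flow}, arXiv:1106.4583.

\bibitem{K} Kenmotsu, K., \emph{Surfaces of revolution with prescribed mean
curvature}, T\^ohoku Math. J. 32 (1980), 147--153.

\bibitem{L} L\'opez, R., \emph{Stationary rotating surfaces in Euclidean space},
Calc. Var. Partial Differential Equations 39 (2010), 333--359.

\bibitem{PP1} Palmer, B. and Perdomo, O. M., \emph{Rotating drops with helicoidal
symmetry}, Pacific J. Math. 273 (2015), 413--441; arXiv:1403.6362.

\bibitem{PP2} Palmer, B. and Perdomo, O. M., \emph{Equilibrium shapes of
cylindrical rotating liquid drops}, arXiv:1404.2976.

\bibitem{P1} Perdomo, O. M., \emph{A dynamical interpretation of the profile curve
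of cmc Twizzlers surfaces}, arXiv:1001.5198.

\bibitem{P2} Perdomo, O. M., \emph{The treadmillsled of a curve}, arXiv:1105.3460.

\end{thebibliography}

\end{document}
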